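\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFRa}{\widehat{\mathit{HFR}}}
\newcommand{\CFRa}{\widehat{\mathit{CFR}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDRa}{\widehat{\mathit{CFDR}}}
\newcommand{\AZ}{\mathsf{AZ}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
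\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\bsum}{\mathbin{\natural}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{Real bordered Floer homology and surgery on the fixed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a fixed circle of a real 3-manifold, not containing the basepoint. We show that the real Heegaard Floer homology $\HFRa$ is the direct sum of the groups of two consecutive integral surgeries on $K$. This extends the bordered algorithm of Lipshitz and Ozsv\'ath from connected fixed sets to all real 3-manifolds. The same local model gives an excision theorem for invariant tori. It follows that $\HFRa$ is determined by the exterior of the fixed set, and is multiplicative under satellite operations of odd winding number.
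\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Composing an involution with $\SpinC$ conjugation leads to the real versions of Seiberg-Witten theory, such as Li's real monopole Floer homology~\cite{Li} and the invariant behind Miyazawa's exotic projective planes in $S^4$~\cite{Miy}. Guth and Manolescu constructed a Heegaard Floer counterpart~\cite{GM}. Its input is a \emph{pointed real 3-manifold} $(Y,\tau,z)$: a closed, connected, oriented 3-manifold, an orientation-preserving involution whose fixed set is a nonempty link, and a point $z$ on that link. The basic examples are branched double covers $\Sigma_2(L)$ of links in $S^3$. We study the simplest of their groups, the vector space $\HFRa(Y,\tau,z)$ over $\FF=\FF_2$.

Two general methods for computing this group are known. Binns, Guth, and Xiao showed that it can always be read off from a nice diagram~\cite{BGX}. Lipshitz and Ozsv\'ath built a real bordered theory, with type $D$ structures $\CFDRa$ and a pairing theorem, and obtained from it a practical algorithm~\cite{LO}. Their algorithm uses the modules of the Auroux-Zarev diagrams $\AZ(\cZ)$, whose fixed sets are connected. So it does not apply to $\Sigma_2(L)$ when $L$ has more than one component, and they pose the extension to disconnected fixed sets as a problem~\cite[Section 10, item (4)]{LO}.

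We solve this problem by showing that extra fixed circles can be removed by surgery. Let $K$ be a fixed circle and $\lambda$ a framing of $K$. The involution on the exterior of $K$ extends freely over the surgery solid torus. So, if $z\notin K$, the surgery $Y_\lambda$ is a pointed real 3-manifold with one fewer fixed circle.

\begin{theorem}\label{thm:surgery}
Let $(Y,\tau,z)$ be a pointed real 3-manifold and $K$ a component of the fixed set with $z\notin K$. For every framing $\lambda$ of $K$,
\[
\HFRa(Y,\tau,z)\cong\HFRa(Y_\lambda,\tau,z)\oplus\HFRa(Y_{\lambda+1},\tau,z).
\]
The isomorphism matches real $\SpinC$ summands and preserves the relative Maslov grading on each.
\end{theorem}

As a consequence, the Auroux-Zarev modules suffice for every real surface.

\begin{theorem}\label{thm:algorithm}
Let $(\Sigma,\tau)$ be a real surface of genus $g$ with fixed circles $C_1,\dots,C_\ell$, and let $z\in C_1$. For each $I\subset\{2,\dots,\ell\}$ there are an explicit compression body $W_I$ and a real pointed matched circle $\cZ_I$ of genus $g-|I|$ with the following property. For every bordered 3-manifold $E$ with boundary $\Sigma$, the real 3-manifold $Y=E\cup_\Sigma\tau(E)$ satisfies
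\[
\CFRa(Y,\tau,z)\simeq\CFAa(E)\boxtimes\bigoplus_{I}\CFDAa(W_I)\boxtimes\CFDRa(\AZ(\cZ_I)).
\]
In particular, $\HFRa$ of any pointed real 3-manifold can be computed by factoring mapping classes.
\end{theorem}

The proof of Theorem~\ref{thm:surgery} starts from the fact that the differential preserves the parity of the number of points of a state on $K$. We choose a bordered decomposition in which $K$ meets a single $\alpha$-arc once. The module spanned by the odd states is then visibly the module of the surgered manifold. A stabilization changes the framing by one and exchanges the odd and even states, which accounts for the other summand.

A refinement of this argument gives an excision theorem along invariant tori, Theorem~\ref{thm:excision}. Here are two of its consequences. The first complements the satellite formula of~\cite[Section 9.3]{LO}, which treats even winding numbers.

\begin{theorem}\label{thm:satellite}
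Let $P$ be a pattern with odd winding number, $J\subset S^3$ a knot, and $O$ the unknot. Then
\[
\HFRa(\Sigma_2(P(J)))\cong\HFRa(\Sigma_2(P(O)))\otimes\HFRa(\Sigma_2(J)).
\]
\end{theorem}

\begin{theorem}\label{thm:exterior}
The dimension of $\HFRa(Y,\tau,z)$ depends only on the oriented exterior of the fixed set, its free involution, and the choice of boundary torus determined by $z$.
\end{theorem}

We also compute $\HFRa$ for Seifert fibered spaces over $S^2$ when $\tau$ belongs to the circle action. For example, $\HFRa(\Sigma_2(T_{m,n}))\cong\FF$ whenever $m$ and $n$ are odd.

Several earlier results are close to these. When the fixed set consists of two circles on a separating invariant torus, Theorem~\ref{thm:surgery} for the framing given by the torus amounts to the genus one computations of~\cite[Section 9.4]{LO}. Our local model starts from the corresponding diagram in that paper. In the sutured setting, Binns, Guth, and Xiao use framings of the fixed set, and prove a decomposition formula which removes fixed \emph{arcs} and identifies a summand~\cite{BGX}. In real Seiberg-Witten theory, Miyazawa, Park, and Taniguchi proved an excision theorem for $\ZZ/2$-homology spheres and a satellite formula for odd patterns~\cite{MPT}. Theorems~\ref{thm:satellite} and~\ref{thm:excision} are Heegaard Floer analogues of their results, with independent proofs. Seifert fibered examples were treated by gauge theory in~\cite{Li,KPT}.

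Section~\ref{sec:background} collects the results we quote and sets up the parity decomposition. The local model is analyzed in Section~\ref{sec:local}. Theorem~\ref{thm:surgery} is proved in Section~\ref{sec:surgery} and Theorem~\ref{thm:algorithm} in Section~\ref{sec:computing}. Section~\ref{sec:excision} proves the excision theorem, and Section~\ref{sec:applications} contains the remaining applications. Section~\ref{sec:open} lists some things we do not prove.

\section{Real diagrams and framings of the fixed set}\label{sec:background}

We review closed and bordered real diagrams in Section~\ref{sec:review}, following the conventions of~\cite{LO}. In Section~\ref{sec:parity} we split $\HFRa$ according to framings of a fixed circle. We often omit $\tau$ and $z$ from the notation.

\subsection{States, domains, and the pairing theorem}\label{sec:review}

A \emph{real surface} is a closed, connected, oriented surface with an orientation-reversing involution that has fixed points. A real Heegaard diagram $\cD$ is a pointed Heegaard diagram on a real surface $(\Sigma,\tau)$ with $\tau(\boldsymbol\alpha)=\boldsymbol\beta$ and $\tau(z)=z$. Every pointed real 3-manifold has an admissible one~\cite{Nag,GM}.

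The complex $\CFRa(\cD)$ is generated by the \emph{real states}, that is, the Heegaard Floer generators preserved by $\tau$. Its differential counts symmetric holomorphic curves. Such a curve has a \emph{real domain}: a domain whose multiplicities are $\tau$-invariant and vanish at $z$. We call two real states \emph{equivalent} if a real domain joins them. This happens exactly when they determine the same real $\SpinC$ structure. Each equivalence class has a relative grading, defined by the index of a real domain $B$ from $\x$ to $\y$,
\begin{equation}\label{eq:index}
\ind^R(B)=\tfrac12\bigl(e(B)+n_\x(B)+n_\y(B)\bigr)+\tfrac14\bigl(\sigma(\y)-\sigma(\x)\bigr).
\end{equation}
Here $e$ is the Euler measure, and $\sigma(\x)$ is a sum of local signs, one for each fixed point in $\x$. The real periodic domains form a group isomorphic to $H_2(Y)^{-\tau_*}$, the subgroup on which $\tau$ acts by $-1$. For these facts see~\cite[Sections 3 and 4]{GM}.

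A real bordered diagram $\cH$ has two boundary circles exchanged by $\tau$. The $\alpha$-arcs end on one and the $\beta$-arcs on the other, and an invariant base arc $\z$ joins them. Its real states occupy half of the $\alpha$-arcs. If $\cH$ is provincially admissible, these states generate a type $D$ structure $\CFDRa(\cH)$ over the bordered algebra of the $\alpha$-boundary~\cite[Section 4]{LO}. Given an ordinary bordered diagram $\cE$ matching the $\alpha$-boundary, let $\overline\cE$ be its mirror, with the roles of $\alpha$ and $\beta$ exchanged. Then
\[
\cD(\cE,\cH)=\cE\cup\cH\cup\overline\cE
\]
is a closed real diagram, with basepoint the fixed point of $\z$. If $\cE$ is admissible and $\cH$ is provincially admissible, then $\cD(\cE,\cH)$ is admissible. Indeed, a nonnegative periodic domain vanishes on $\cE$ and $\overline\cE$, so it is provincial.

\begin{theorem}[{\cite[Section 6.2]{LO}}]\label{thm:pairing}
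If $\cE$ is admissible and $\cH$ is provincially admissible, then
\[
\CFRa(\cD(\cE,\cH))\simeq\CFAa(\cE)\boxtimes\CFDRa(\cH).
\]
\end{theorem}

Both sides have the real states of $\cD(\cE,\cH)$ as a basis. The equivalence is constructed from continuation maps, which count real curves of index zero. Each of these curves has a real domain in $\cD(\cE,\cH)$. So the equivalence respects the decomposition into equivalence classes of states, and the relative grading on each class. We will use this throughout.

We also need the adjunction inequality. It follows from the usual one~\cite{OS} and Hendricks's spectral sequence from $\HFa$ to $\HFRa$~\cite[Theorem 1.2]{Hen}; see also the introduction of~\cite{BGX}.

\begin{theorem}\label{thm:adjunction}
Let $S\subset Y$ be a closed, connected, oriented surface of positive genus with $\tau_*[S]=-[S]$. Then $\HFRa(Y)$ vanishes in every real $\SpinC$ structure with $|\langle c_1,[S]\rangle|>2g(S)-2$.
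\end{theorem}

\subsection{The parity decomposition}\label{sec:parity}

Let $K$ be a fixed circle. Its framings form an affine space over $\ZZ$, so there are two classes of framings modulo $2$. A real Heegaard surface $\Sigma$ contains $K$, and so determines a framing $\lambda_\Sigma$. For a real state $\x$, set
\[
\fr_K(\x)=\lambda_\Sigma+|\x\cap K|\pmod 2.
\]

\begin{lemma}\label{lem:parity}
Equivalent real states have the same value of $\fr_K$. For each framing $\lambda$, the homology $\HFRa(Y;K,\lambda)$ of the summand spanned by states with $\fr_K\equiv\lambda$ is independent of the diagram.
\end{lemma}

\begin{proof}
Let $B$ be a real domain from $\x$ to $\y$. At a point $c\in K\cap\boldsymbol\alpha$, the circle $K$ passes through two opposite quadrants, and $\tau$ exchanges the other two. So the multiplicities of $B$ on the two arcs of $K$ adjacent to $c$ have odd sum exactly when $c$ lies in just one of $\x$ and $\y$. Summing over $c$ counts each arc twice. This proves the first claim.

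Any two real diagrams for $(Y,\tau,z)$ are related by equivariant ambient isotopies, real isotopies and handleslides of the curves, free stabilizations, and fixed point stabilizations \cite{GM,GM2}. We follow $\fr_K$ through the isomorphisms associated to these moves in~\cite[Section 5]{GM}.

There, $\CFRa$ is the Floer complex of $\mathbb T_\alpha$ and the real locus $M^R\subset\operatorname{Sym}^g(\Sigma)$. The points of an invariant divisor enter and leave $K$ in pairs. So the parity of the number of points on $K$ is locally constant on $M^R$. The maps for changes of almost complex structure, isotopies, and handleslides are continuation maps, which count strips with one edge on $M^R$. Hence they preserve the parity of $|\x\cap K|$, while $\lambda_\Sigma$ is unchanged.

The map for a stabilization adjoins the new intersection points to each state. A fixed point stabilization on $K$ adds one point on $K$ and changes $\lambda_\Sigma$ by $\pm1$. The other stabilizations affect neither term.
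\end{proof}

Thus, for every framing $\lambda$,
\begin{equation}\label{eq:two-summands}
\HFRa(Y)=\HFRa(Y;K,\lambda)\oplus\HFRa(Y;K,\lambda+1).
\end{equation}

\section{A local model near a fixed circle}\label{sec:local}

In Section~\ref{sec:sums} we define the boundary sum of two real bordered diagrams. Section~\ref{sec:models} describes two diagrams with torus boundary, and Section~\ref{sec:modules} computes the modules of their sums with an arbitrary diagram.

\subsection{Boundary sums}\label{sec:sums}

Let $\cH_1$ and $\cH_2$ be real bordered diagrams. The involution reverses both the base arc and the orientation of the surface, so it preserves each side of the base arc. Cut both diagrams along their base arcs. Glue the left side of each cut to the right side of the other, matching the $\alpha$-boundaries. The result is a real bordered diagram $\cH_1\bsum\cH_2$ with two seams. We take one seam as the base arc $\z$ and call the other $\w$.

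The boundary of $\cH_1\bsum\cH_2$ is the connected sum of the two pointed matched circles. After capping off the boundary, its surface is the equivariant connected sum of the two capped surfaces. A provincial domain vanishes along both seams, so the sum of provincially admissible diagrams is provincially admissible.

Juxtaposing strands diagrams gives a homomorphism $i$ from the tensor product of the two bordered algebras to the algebra of the connected sum. For type $D$ structures $N_1$ and $N_2$ over the two algebras, write $N_1\bsum N_2=i_*(N_1\otimes N_2)$. So each term of $\delta^1$ on $N_1\bsum N_2$ is a term of $\delta^1$ on one factor, with the other factor unchanged.

\begin{lemma}\label{lem:product}
Let $\cH_1$ and $\cH_2$ be provincially admissible, and let $G$ be a set of real states of $\cH_1$. Let $G'$ be the set of states $\x_1\cup\x_2$ with $\x_1\in G$ and $\x_2$ a real state of $\cH_2$. Suppose every real domain in $\cH_1\bsum\cH_2$ with one end in $G'$ has its other end in $G'$ and vanishes along $\w$. Suppose also that $G$ spans a summand $N_1$ of $\CFDRa(\cH_1)$. Then, for a suitable almost complex structure, $G'$ spans a summand of $\CFDRa(\cH_1\bsum\cH_2)$ isomorphic to $N_1\bsum\CFDRa(\cH_2)$.
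\end{lemma}

\begin{proof}
Glue generic symmetric almost complex structures on the two pieces, chosen to agree near the seams. A curve between states of $G'$ misses both seams. So it is a disjoint union $u_1\sqcup u_2$ of real curves in the two pieces, and is transversely cut out.

If neither $u_i$ is a union of trivial strips, a small translation of $u_1$ alone gives a new curve with the same ordered sequence of Reeb chords. So the curve is not rigid. Hence the rigid curves are exactly the rigid curves in one piece together with trivial strips in the other. Their algebra coefficients correspond under $i$.

Finally, a small perturbation makes the almost complex structure generic for the remaining domains, without changing these finitely many counts.
\end{proof}

\subsection{Two diagrams with torus boundary}\label{sec:models}

Let $T=\RR^2/\ZZ^2$, with $\tau(u,v)=(u,-v)$. The fixed circles are $\{v=0\}$ and $K=\{v=\frac12\}$. Delete small disks around $p=(0,\frac14)$ and $\tau p$, and set
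\[
\z=\{0\}\times[-\tfrac14,\tfrac14],\qquad
\alpha_1=\{u=\tfrac18(1-\sin2\pi v)\},\qquad
\alpha_2=\{v=\tfrac14\},\qquad
\beta_j=\tau(\alpha_j).
\]
This is a real bordered diagram $\cT$ for the thickened torus; compare~\cite[Section 4.1]{LO}. It has four intersection points:
\[
x=(\tfrac18,0),\quad y=(\tfrac18,\tfrac12)\in\alpha_1\cap\beta_1,\qquad
a=(\tfrac14,\tfrac14)\in\alpha_2\cap\beta_1,\qquad \tau a\in\alpha_1\cap\beta_2.
\]
Only $y$ lies on $K$. A state containing $y$ contains none of the other three points.

The annulus $U=\{\frac14\le v\le\frac34\}$ consists of three regions: a triangle $\Delta_1$ with vertices $p,a,y$, its image $\tau\Delta_1$, and a region $Q$ containing $K\setminus\{y\}$. The complementary annulus consists of a triangle $\Delta_2$ with vertices $p,a,x$, its image $\tau\Delta_2$, and the region containing $\z$. The arc $\z$ cuts this last region into a triangle $B_1$ with vertices $p,x,\tau p$, and a piece $B_2$ which has corners at $x$, $a$, and $\tau a$.

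The annulus $U$ meets the $\alpha$-boundary in a chord joining the two ends of $\alpha_2$. Let $\rho$ be the corresponding element of the torus algebra, and $\iota$ the idempotent of $\alpha_2$. Then $\rho=\iota\rho\iota$, $d\rho=0$, and $\rho^2=0$. For a chain complex $V$ with a chain map $f\colon V\to V$, define a type $D$ structure $N(V,f)$ on $V$, in the idempotent $\iota$, by
\[
\delta^1(v)=\iota\otimes\partial v+\rho\otimes f(v).
\]
Write $N=N(\FF,1)$.

For the second diagram, delete only the disk around $p$. Keep $\alpha_1$ and $\alpha_2$, and use $K$ as a $\beta$-circle. This is the standard bordered diagram $\cS_0$ for the solid torus whose meridian is parallel to $\alpha_2$. It has one state, which we call $y_0$. It has two regions, both disks, and the one without the basepoint is $U_0=\{\frac14\le v\le\frac12\}$. Its type $D$ structure is $N$~\cite[Section 11.2]{LOT1}.

Join $\cS_0$ to its mirror by a tube at $(0,0)$, and run the base arc through the tube. Exchanging the two halves makes the result a real bordered diagram $\cS$.

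Finally, let $\cD'$ be an admissible closed real diagram with basepoint $w$. Let $\cT\#\cD'$ be the equivariant connected sum of $\cT$ and $\cD'$ at a point of $K\cap Q$ and at $w$. It is provincially admissible, because its provincial periodic domains are those of $\cD'$.

\subsection{The real modules}\label{sec:modules}

\begin{proposition}\label{prop:local}
Let $\cH$ be a provincially admissible real bordered diagram.
\begin{enumerate}
\item $\CFDRa(\cS\bsum\cH)\cong N\bsum\CFDRa(\cH)$.
\item The states containing $y$ span a summand of $\CFDRa(\cT\bsum\cH)$ isomorphic to $N\bsum\CFDRa(\cH)$.
\item Let $V=\CFRa(\cD')$. There is a chain map $f\colon V\to V$, independent of $\cH$, such that the states containing $y$ span a summand of $\CFDRa((\cT\#\cD')\bsum\cH)$ isomorphic to $N(V,f)\bsum\CFDRa(\cH)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every real state of $\cS\bsum\cH$ meets $\cS$ in $\{y_0,\tau y_0\}$. The region of $\cS$ containing the tube is an annulus, which the base arc does not separate. So $\z$ and $\w$ lie in the same region of $\cS\bsum\cH$, and every real domain restricts to a multiple of $U_0+\tau U_0$ on $\cS$. A real curve in $\cS$ consists of a curve in $\cS_0$ and its mirror image. Thus $\CFDRa(\cS)=N$, and Lemma~\ref{lem:product} applies.

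(2) Let $m$ denote the multiplicities of a real domain in $\cT\bsum\cH$ with one end containing $y$. The alternating sum of the four multiplicities at $y$ is $2m(Q)-2m(\Delta_1)$. This is even, so the other end also contains $y$. Neither end contains $a$ or $x$. The corner conditions at $y$, $a$, and $x$ are therefore
\[
m(Q)=m(\Delta_1),\qquad
m(\Delta_1)+m(B_2)=m(Q)+m(\Delta_2),\qquad
m(B_1)+m(B_2)=2m(\Delta_2).
\]
They imply $m(B_1)=m(B_2)=m(\Delta_2)$. One of $B_1,B_2$ is adjacent to $\z$ and the other to $\w$. So all three multiplicities vanish. Hence the domain vanishes along $\w$, and restricts to $kU$ on $\cT$ for some integer $k$. A state containing $y$ occupies exactly one $\alpha$-arc of $\cT$, so its remaining points form a real state of $\cH$. Thus Lemma~\ref{lem:product} applies with $G=\{y\}$.

It remains to compute $\delta^1(y)$ in $\cT$, which is done as in~\cite[Section 4.1]{LO}. No nonzero element of the torus algebra has multiplicity greater than one, so only $U$ can contribute. The source of a representative is $U$ cut along $\alpha_1$ from $y$ to $p$ and along $\beta_1$ from $y$ to $\tau p$. This is a disk with two corners at $y$. By the Riemann mapping theorem it has one map to the strip, up to translation, and by uniqueness this map is real. So $\delta^1(y)=\rho\otimes y$.

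(3) The corner conditions above are unchanged by the connected sum, so Lemma~\ref{lem:product} applies again. The states of $\cT\#\cD'$ containing $y$ are $y\cup\mathbf v$, for $\mathbf v$ a real state of $\cD'$. A real domain between two of them has some multiplicity $k$ on $U$, and only $k=0$ and $k=1$ can contribute. The curves with $k=0$ consist of a trivial strip at $y$ and a curve in $\cD'$ missing $w$. They contribute $\iota\otimes\partial\mathbf v$. The curves with $k=1$ contribute $\rho\otimes f(\mathbf v)$ for some linear map $f$. The coefficient of $\rho$ in the structure equation says that $f$ is a chain map.
\end{proof}

\section{The surgery formula}\label{sec:surgery}

We first show that any framed fixed circle can be put into the local model, and then compare the two diagrams. Throughout this section, $K$ is a fixed circle of $(Y,\tau,z)$ with $z\notin K$, and $\lambda$ is a framing of $K$.

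\begin{lemma}\label{lem:adapted}
There are a provincially admissible real bordered diagram $\cH$ and an admissible bordered diagram $\cE$ with the following properties.
\begin{enumerate}
\item $\cD(\cE,\cT\bsum\cH)$ represents $(Y,\tau,z)$. In it, $K$ is the circle $\{v=\frac12\}$ of $\cT$, with surface framing $\lambda$.
\item $\cD(\cE,\cS\bsum\cH)$ represents $(Y_\lambda,\tau,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a real Heegaard splitting $Y=E\cup_\Sigma\tau(E)$. The two kinds of fixed point stabilization raise and lower the surface framing by one, so we may assume $\lambda_\Sigma=\lambda$. Compress $\Sigma$ along $K$ to obtain $\Sigma'$, and extend $\tau$ by exchanging the two new disks. The quotient $\Sigma'/\tau$ is connected and $z$ is a fixed point, so $\Sigma'$ is connected. Move the two disks equivariantly until they are near $z$. This exhibits $\Sigma$ as an equivariant connected sum $T\#\Sigma'$, formed at $(0,0)\in T$, with $K=\{v=\frac12\}$.

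Choose a short invariant arc $\z\subset\Sigma'$ through $z$, transverse to the fixed set, and small disks $D$ and $\tau D$ at its ends. Choose disjoint arcs which cut $\Sigma'\setminus D$ into a disk and miss $\z\cup\tau D$. Use them as $\alpha$-arcs and their images as $\beta$-arcs; after a small perturbation the two families are transverse. This gives a real bordered diagram $\cH$ on $\Sigma'\setminus(D\cup\tau D)$. It has no closed curves, so it is provincially admissible and represents $[-1,1]\times\Sigma'$.

Likewise, $\cT\bsum\cH$ represents $[-1,1]\times\Sigma$. Its $\alpha$-arcs parametrize $\partial E$. Let $\cE$ be an admissible diagram for the resulting bordered manifold. Then $\cD(\cE,\cT\bsum\cH)$ represents $Y$, and near $K$ its Heegaard surface is $\{0\}\times\Sigma$. This proves (1).

For (2), write a neighborhood of $K$ as $K\times[-1,1]^2$, with $\tau$ acting by $-1$ on the square and $\Sigma=K\times\{0\}\times[-1,1]$. The surgery replaces this neighborhood by $D^2\times\partial[-1,1]^2$. So $\Sigma$ becomes $\Sigma'$, and each side gains a 2-handle along $K$. In other words, the surgery turns $[-1,1]\times\Sigma$ into
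\[
W\cup([-1,1]\times\Sigma')\cup\tau(W).
\]
Here $W$ is the compression body which compresses the curve parallel to $\alpha_2$, and carries the $\alpha$-arcs of $\cH$ in $\Sigma$ to the same arcs in $\Sigma'$. These two properties determine $W$ and its gluing to $\Sigma'$, since those arcs cut $\Sigma'\setminus D$ into a disk.

On the other hand, $\cS\bsum\cH$ represents $[-1,1]\times\Sigma'$ with a solid torus boundary-summed onto each side. The involution exchanges the two solid tori, and the meridian of the first is parallel to $\alpha_2$. This is the same description, which proves (2).
\end{proof}

\begin{theorem}\label{thm:summand}
There is an isomorphism
\[
\HFRa(Y;K,\lambda+1)\cong\HFRa(Y_\lambda)
\]
which matches real $\SpinC$ summands and preserves relative gradings.
\end{theorem}

\begin{proof}
Take the diagrams $\cD=\cD(\cE,\cT\bsum\cH)$ and $\cD_0=\cD(\cE,\cS\bsum\cH)$ of Lemma~\ref{lem:adapted}. In $\cD$, the only intersection point on $K$ is $y$. So the states with $\fr_K\equiv\lambda+1$ are those containing $y$. By Lemma~\ref{lem:parity}, Theorem~\ref{thm:pairing}, and Proposition~\ref{prop:local}(2), $\HFRa(Y;K,\lambda+1)$ is the homology of
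\begin{equation}\label{eq:common}
\CFAa(\cE)\boxtimes\bigl(N\bsum\CFDRa(\cH)\bigr).
\end{equation}
By Theorem~\ref{thm:pairing} and Proposition~\ref{prop:local}(1), the same complex computes $\HFRa(Y_\lambda)$.

On generators, this identification replaces $y$ by $\{y_0,\tau y_0\}$. By the proof of Proposition~\ref{prop:local}, a real domain in $\cD$ between states containing $y$ restricts to $kU$ on $\cT$. A real domain in $\cD_0$ restricts to $k(U_0+\tau U_0)$ on $\cS$. These two restrictions have the same multiplicities along the boundary. So exchanging them is a bijection between real domains, and the equivalence classes correspond.

We have $e(U)=-1$ and $n_y(U)=1$, while $e(U_0)=-\frac12$ and $n_{y_0}(U_0)=\frac12$. So both restrictions contribute $k$ to $e+n_\x+n_\y$. The sign at $y$ enters $\sigma(\x)$ and $\sigma(\y)$ equally. Hence the bijection preserves the index~\eqref{eq:index}.
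\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Apply Theorem~\ref{thm:summand} to $\lambda$ and to $\lambda+1$, and use~\eqref{eq:two-summands}.
\end{proof}

\section{Computing $\HFRa$ for arbitrary fixed sets}\label{sec:computing}

We now construct the pieces appearing in Theorem~\ref{thm:algorithm}. Let $(\Sigma,\tau)$ have genus $g$ and fixed circles $C_1,\dots,C_\ell$, with $z\in C_1$. For $j\ge2$, choose disjoint annuli $S^1\times[-1,1]$ around the $C_j$ on which $\tau(\theta,v)=(\theta,-v)$. Given $I\subset\{2,\dots,\ell\}$, define $(\Sigma_I,\tau_I)$ as follows.
\begin{itemize}
\item For $j\in I$, replace the annulus by two disks exchanged by the involution.
\item For $j\notin I$, keep the annulus, but replace the involution on it by
\[
(\theta,v)\mapsto(\theta+\pi(1+v),-v),
\]
smoothed near the boundary. This is $\tau$ composed with a Dehn twist. It is an involution with no fixed points on the annulus.
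\end{itemize}
The surface $\Sigma_I$ is connected, as in the proof of Lemma~\ref{lem:adapted}. It has genus $g-|I|$, and the fixed set of $\tau_I$ is the single circle $C_1$.

By~\cite[Section 8]{LO}, $(\Sigma_I,\tau_I)$ is equivariantly diffeomorphic to the surface of a real pointed matched circle $\cZ_I$. One can take $\cZ_I$ to be split if $\Sigma_I/\tau_I$ is orientable, and antipodal otherwise. If $\Sigma_I$ is a sphere, $\cZ_I$ has no points and $\CFDRa(\AZ(\cZ_I))=\FF$.

Let $W_I$ be the compression body obtained from $[0,1]\times\Sigma$ by attaching 2-handles along the $C_j$ with $j\in I$. Parametrize its boundary component $\Sigma_I$ by $\cZ_I$, and use $[0,1]\times\{z\}$ as the base arc.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $Y_I$ be the real 3-manifold obtained by gluing two copies of $E\cup W_I$ along $\tau_I$. We claim that $Y_I$ is obtained from $Y$ by integral surgeries on $C_2,\dots,C_\ell$.

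For $j\in I$, we saw in the proof of Lemma~\ref{lem:adapted} that compressing $C_j$ is the same as surgery with the surface framing. For $j\notin I$, the gluing map has been changed by a Dehn twist along $C_j$. This is surgery with the surface framing changed by $\pm1$. The new involution agrees with $\tau$ outside the surgery solid torus, and on it is conjugate to the free linear involution $(\theta,v,s)\mapsto(\theta+\pi,-v,-s)$. This proves the claim.

For each $j$, the two framings used are consecutive. So $\ell-1$ applications of Theorem~\ref{thm:surgery} give
\begin{equation}\label{eq:sum}
\HFRa(Y)\cong\bigoplus_{I\subset\{2,\dots,\ell\}}\HFRa(Y_I).
\end{equation}
The diagram $\AZ(\cZ_I)$ represents the thickening of $(\Sigma_I,\tau_I)$~\cite[Section 5.2]{LO}. By Theorem~\ref{thm:pairing} and the ordinary pairing theorem~\cite{LOT2},
\[
\CFRa(Y_I)\simeq\CFAa(E)\boxtimes\CFDAa(W_I)\boxtimes\CFDRa(\AZ(\cZ_I)).
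\]
Over a field, complexes with isomorphic homology are homotopy equivalent, so the formula follows.

For the last statement, take $E$ to be a handlebody of a real Heegaard splitting. The module $\CFDRa(\AZ(\cZ_I))$ is written out in~\cite[Section 5.4]{LO}. The handlebody $E$ is a standard handlebody with a mapping cylinder attached. The cobordism $W_I$ is a composition of mapping cylinders and $|I|$ elementary cobordisms. The invariants of all of these are computed in~\cite{LOT4}, by factoring the mapping classes into arcslides.
\end{proof}

The computation thus consists of $2^{\ell-1}$ runs of the algorithm of~\cite{LO}, each on a real surface of genus at most $g$. The direct sum in Theorem~\ref{thm:algorithm} does not depend on $E$, so it is computed once for each topological type of real surface. Since~\eqref{eq:sum} respects the real $\SpinC$ summands and their relative gradings, these can be found for each $Y_I$ as in~\cite[Section 8]{LO}.

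\begin{example}
Suppose $g=1$ and $\ell=2$, and let $E'$ be the Dehn filling of $E$ along $C_2$. For $I=\{2\}$, the surface $\Sigma_I$ is a sphere and the summand is $\HFa(E')$. For $I=\varnothing$, the surface is a torus with one fixed circle. By~\cite[Section 9.4]{LO}, this summand is the knot Floer homology of the core of the filling. The sum agrees with the direct calculation for two fixed circles given there.
\end{example}

\section{Excision}\label{sec:excision}

Let $X$ be a compact, connected, oriented 3-manifold with torus boundary. Suppose it has an orientation-preserving involution $\tau$ which is free on $\partial X$, and a fixed basepoint $z$. We call $X$ a \emph{pointed real manifold with torus boundary}.

On $\partial X$, the involution is conjugate to translation by $h/2$ for a nonzero class $h\in H_1(\partial X;\FF)$. It extends linearly over the Dehn filling $X(\gamma)$ along any slope $\gamma$. If $\gamma\equiv h\pmod2$, the core of the filling is fixed. Otherwise the extension is free, and we call $\gamma$ a \emph{free slope}.

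\begin{theorem}\label{thm:excision}
Let $X$ be a pointed real manifold with torus boundary such that $H_1(X;\QQ)^{-\tau_*}=0$. Let $Y'$ be a real 3-manifold with connected fixed set $K'$, and let $X'$ be the exterior of $K'$. Let $\lambda'$ be the framing of $K'$ induced by a real Heegaard surface of even genus. For any equivariant, orientation-reversing identification of $\partial X$ with $\partial X'$,
\[
\HFRa(X\cup X',z)\cong\HFRa(X(\lambda'),z)\otimes\HFRa(Y').
\]
\end{theorem}

A real Heegaard surface of even genus always exists, by a fixed point stabilization. The proof will present $X\cup X'$ as a surgery on a connected sum. The sum is taken far from the basepoint, where the K\"unneth formula can fail in general~\cite{BGX}. In Section~\ref{sec:twisted} we express its complex in terms of the map $f$ of Proposition~\ref{prop:local}. In Section~\ref{sec:invertible} we show that $f$ is invertible on homology, and in Section~\ref{sec:untwist} we remove it.

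\subsection{The complex of a connected sum}\label{sec:twisted}

Let $\cE$ be admissible and $\cH$ provincially admissible, and set $\cD=\cD(\cE,\cT\bsum\cH)$. Write the differential of the complex~\eqref{eq:common} as $\sum_k\partial_k$, where $\partial_k$ consists of the terms which use the arrow $\delta^1(y)=\rho\otimes y$ exactly $k$ times. The sum is finite because $\cE$ is admissible. Each term of $\partial_k$ comes from a real domain in $\cD$ with multiplicity $k$ on $U$.

Let $\cC$ be the free $\FF[t]$-module on the states of $\cD$ containing $y$, with differential $\sum_k t^k\partial_k$. This is the complex obtained from~\eqref{eq:common} by replacing $N$ with $N(\FF[t],t)$. In particular, $\cC/(t-1)\cC$ is the complex~\eqref{eq:common}.

Now let $\cD'$, $V$, and $f$ be as in Proposition~\ref{prop:local}(3). Make $V$ an $\FF[t]$-module by letting $t$ act as $f$. We have $\cD\#\cD'=\cD(\cE,(\cT\#\cD')\bsum\cH)$. So, by that proposition and Theorem~\ref{thm:pairing}, the summand of $\CFRa(\cD\#\cD')$ spanned by states containing $y$ is homotopy equivalent to
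\begin{equation}\label{eq:twisted}
\CFAa(\cE)\boxtimes\bigl(N(V,f)\bsum\CFDRa(\cH)\bigr)=\cC\otimes_{\FF[t]}V.
\end{equation}

We will use two standard algebraic facts. First, a finitely generated free differential $\FF[t]$-module is a direct sum of pieces of the forms
\begin{equation}\label{eq:pieces}
(\FF[t],0)\qquad\text{and}\qquad \FF[t]\xrightarrow{\ \varphi(t)\ }\FF[t].
\end{equation}
Indeed, the kernel of the differential is a direct summand, and we may put the map from a complement into the kernel in Smith normal form. In particular, tensoring with such a module preserves acyclicity.

Second, $V$ is finite-dimensional. So it splits as a sum of subcomplexes $V_{\mathrm{nil}}\oplus V_{\mathrm{inv}}$, on which $f$ is nilpotent and invertible, respectively.

\subsection{Invertibility}\label{sec:invertible}

Rather than counting the curves that define $f$, we test it against the trefoil exterior.

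\begin{proposition}\label{prop:invertible}
The complex $V_{\mathrm{nil}}$ is acyclic.
\end{proposition}

\begin{proof}
Take $\cH$ to be the diagram of genus zero, so that $\cT\bsum\cH=\cT$. Let $\cE$ be an admissible diagram for the exterior $E$ of the right-handed trefoil, parametrized so that the Seifert longitude is parallel to $\alpha_2$. Then $\cE\cup\cS_0$ is a diagram for the $0$-surgery. Let $\widehat F$ be the capped-off Seifert surface.

The generators of $\cC$ correspond to the states $\mathbf e\cup y_0$ of $\cE\cup\cS_0$, and each term of the differential comes from a domain in that diagram. So $\cC=\bigoplus_k\cC_k$, where $\cC_k$ is spanned by the states with $\langle c_1,[\widehat F]\rangle=2k$.

The complex $\cC/t\cC$ is the summand of $\CFAa(\cE)$ in which the longitudinal arc is occupied, with differential $m_1$. Its homology is the longitude Floer homology of the trefoil, which is nonzero in two different $\SpinC$ structures~\cite{Eft}. One can also see this from~\cite[Theorem 11.26]{LOT1}: the homology is spanned by the four generators of the vertical, horizontal, and unstable chains, and the two in the unstable chain differ by a meridian. So we may fix $k\neq0$ with $H_*(\cC_k/t\cC_k)\neq0$.

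We claim that $\cC_k\otimes_{\FF[t]}V$ is acyclic. Let $\cP$ be the periodic domain in $\cE$ which represents the Seifert surface and matches $U$ along the boundary. Then $\cP+U_0$ represents $\widehat F$. For a generator $\mathbf e\cup y_0$ of $\cC_k$, the first Chern class formula~\cite[Proposition 7.5]{OS} gives
\[
2k=e(\cP)+2n_{\mathbf e}(\cP)+e(U_0)+2n_{y_0}(U_0)=e(\cP)+2n_{\mathbf e}(\cP)+\tfrac12.
\]

Let $g'$ be the genus of $\cD'$. Let $U'$ be the domain in $\cT\#\cD'$ with multiplicity one on $U$ and on all of the surface of $\cD'$. Then $\cP$, its mirror, and $U'$ form a real periodic domain in $\cD\#\cD'$. It represents a surface $S$ of genus two, made of two Seifert surfaces and an annulus. We have $e(U')=-1-2g'$, and $n_{y\cup\mathbf v}(U')=1+g'$ for every state $\mathbf v$ of $\cD'$. So, for the state made of $\mathbf e$, its mirror, $y$, and $\mathbf v$,
\[
\langle c_1,[S]\rangle=2\bigl(e(\cP)+2n_{\mathbf e}(\cP)\bigr)+(-1-2g')+2(1+g')=4k.
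\]
Thus, under~\eqref{eq:twisted}, $\cC_k\otimes_{\FF[t]}V$ is a summand supported in real $\SpinC$ structures with $|\langle c_1,[S]\rangle|\ge4$. By Theorem~\ref{thm:adjunction} it is acyclic, as claimed.

In particular, $\cC_k\otimes_{\FF[t]}V_{\mathrm{nil}}$ is acyclic. Decompose $\cC_k$ as in~\eqref{eq:pieces}. Since $\cC_k/t\cC_k$ is not acyclic, there is a piece of the first form, or a piece of the second form with $\varphi(0)=0$. In the first case $V_{\mathrm{nil}}$ is acyclic. In the second case $\varphi(f)$ is a nilpotent quasi-isomorphism of $V_{\mathrm{nil}}$, so again $V_{\mathrm{nil}}$ is acyclic.
\end{proof}

\subsection{Proof of the excision theorem}\label{sec:untwist}

\begin{proposition}\label{prop:kunneth}
Let $(Y,K,\lambda)$ and $\cD=\cD(\cE,\cT\bsum\cH)$ be as in Lemma~\ref{lem:adapted}, and let $\cD'$ be an admissible diagram for $(Y',w)$. Suppose $H_1(Y;\QQ)^{-\tau_*}=0$. Then the summand of $\CFRa(\cD\#\cD')$ spanned by states containing $y$ has homology $\HFRa(Y_\lambda)\otimes\HFRa(Y',w)$.
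\end{proposition}

\begin{proof}
By~\eqref{eq:twisted} and Proposition~\ref{prop:invertible}, the summand has the homology of $\cC\otimes_{\FF[t]}V_{\mathrm{inv}}$, and $H_*(V_{\mathrm{inv}})=\HFRa(Y',w)$.

By the hypothesis and Poincar\'e duality, $H_2(Y)^{-\tau_*}=0$. So two equivalent states of $\cD$ are joined by a unique real domain. Choose a base state in each equivalence class. Let $n(\x)$ be the multiplicity on $U$ of the real domain from the base state to $\x$. If $\y$ occurs in $\partial_k\x$, then $k=n(\y)-n(\x)$. It follows that
\[
\x\otimes v\longmapsto\x\otimes f^{n(\x)}(v)
\]
is an isomorphism of complexes from $(\cC/(t-1)\cC)\otimes_\FF V_{\mathrm{inv}}$ to $\cC\otimes_{\FF[t]}V_{\mathrm{inv}}$. The complex $\cC/(t-1)\cC$ is~\eqref{eq:common}, which computes $\HFRa(Y_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excision}]
Let $\mu'$ be the meridian of $K'$, regarded as a slope on $\partial X$. The involution on the common boundary is translation by $\mu'/2$. So the core $K$ of the filling $Y=X(\mu')$ is fixed. The slope $\lambda'$ determines a framing $\lambda$ of $K$, with $Y_\lambda=X(\lambda')$. The involution acts trivially on the homology of the boundary torus and the filling solid torus, so $H_1(Y;\QQ)^{-\tau_*}=0$.

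We use the classical description of a torus gluing as a surgery on a connected sum of knots. Write the common boundary as a union of two invariant annuli $A$ and $A'$ of slope $\mu'$. Then $X\cup_AX'$ is the exterior of $K\#K'$ in an equivariant connected sum $Y\#Y'$. Inserting the solid torus $A'\times[0,1]$, on which the involution is free, gives $X\cup X'$. A meridian of this solid torus consists of the two arcs $\lambda\cap A'$ and $\lambda'\cap A'$, so it is the framing $\lambda\#\lambda'$. Thus
\[
X\cup X'=(Y\#Y')_{\lambda\#\lambda'}.
\]

Let $\cD$ be the diagram of Lemma~\ref{lem:adapted} for $(Y,K,\lambda)$. Let $\cD'$ be an admissible diagram on the given even genus surface for $Y'$. Then $\cD\#\cD'$ is a diagram for $Y\#Y'$ in which $K\#K'$ has surface framing $\lambda\#\lambda'$. By Theorem~\ref{thm:summand} and Lemma~\ref{lem:parity}, $\HFRa(X\cup X')$ is the homology of the summand spanned by states with an odd number of points on $K\#K'$.

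A real state of $\cD'$ has an even number of points, and those not on $K'$ come in pairs. So it has an even number of points on $K'$. The odd states are therefore exactly those containing $y$, and Proposition~\ref{prop:kunneth} completes the proof.
\end{proof}

\section{Other applications}\label{sec:applications}

\subsection{Dehn fillings}

\begin{corollary}\label{cor:filling}
Let $X$ be a pointed real manifold with torus boundary. The dimension of $\HFRa(X(\gamma),z)$ depends only on the class of $\gamma$ in $H_1(\partial X;\FF)$.
\end{corollary}

\begin{proof}
Let $c$ be one of the two classes of free slopes. Choose a basis of $H_1(\partial X)$ in which $h\equiv(1,0)$ and $c\equiv(0,1)$. The level two congruence subgroup of $\mathrm{SL}_2(\ZZ)$ acts transitively on the slopes in each class. It is generated by $-1$ and two parabolic elements, fixing $(1,0)$ and $(0,1)$ respectively. So any two slopes of class $c$ are joined by a sequence of slopes which alternate between the classes $c$ and $h$, with consecutive slopes at distance one.

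Let $\mu\equiv h$, and let $K$ be the fixed core of $X(\mu)$. The slopes of class $c$ at distance one from $\mu$ are framings of $K$ which agree modulo $2$. By Theorem~\ref{thm:summand}, the corresponding fillings have isomorphic $\HFRa$. This proves the result for the class $c$, and so for both free classes. For the class $h$ it then follows from Theorem~\ref{thm:surgery}.
\end{proof}

\begin{example}\label{eg:lens}
Let $X_0$ be a solid torus, with $\tau$ the rotation about its core. Each class of free slopes contains a longitude. Filling along a longitude gives $S^3$ with its standard involution. So $\HFRa(X_0(\gamma))\cong\FF$ for every free slope $\gamma$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
Suppose $Y$ and $Y'$ are two fillings of the same exterior in which all the cores are fixed, with basepoints on the core of the same boundary torus. On each torus, the two filling slopes agree modulo $2$. By Corollary~\ref{cor:filling}, we may assume that they are equal on every torus except the distinguished one. Apply Theorem~\ref{thm:surgery} to each of the other cores, with the same framings for $Y$ and $Y'$. This reduces us to the case of connected fixed sets.

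In that case $Y=X_0\cup X'$, where $X'$ is the exterior of the fixed set of $Y'$. By Theorem~\ref{thm:excision} and Example~\ref{eg:lens},
\[
\HFRa(Y)\cong\HFRa(X_0(\lambda'))\otimes\HFRa(Y')\cong\HFRa(Y').\qedhere
\]
\end{proof}

\subsection{Seifert fibered spaces}

\begin{proposition}\label{prop:seifert}
Let $Y$ be Seifert fibered over $S^2$, with $\ell\ge1$ exceptional fibers of even order. Let $\tau$ be the element of order two in the circle action. Then $\dim\HFRa(Y,\tau,z)=2^{\ell-1}$. In particular, $\HFRa(\Sigma_2(T_{m,n}))\cong\FF$ for all odd, coprime $m$ and $n$.
\end{proposition}

\begin{proof}
The fixed set consists of the fibers of even order. By Theorem~\ref{thm:surgery}, $\HFRa(Y)$ is a sum of $2^{\ell-1}$ groups, obtained by refilling $\ell-1$ of these fibers along free slopes.

On the boundary of a neighborhood of a fiber, $\tau$ is translation by half of a regular fiber. So a slope is free exactly when it has odd intersection number with the regular fiber. Each class of free slopes contains one meeting the regular fiber once. By Corollary~\ref{cor:filling}, we may use such slopes for the $\ell-1$ new fillings, and also in place of all the exceptional fibers of odd order. Each resulting manifold has a single exceptional fiber, so it is $X_0(\gamma)$ for a free slope $\gamma$. By Example~\ref{eg:lens}, it contributes $\FF$.

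For the last statement, $\Sigma_2(T_{m,n})$ is, up to orientation, the Brieskorn sphere $\Sigma(2,|m|,|n|)$. The circle acts with weights $(|mn|,2|n|,2|m|)$, so its element of order two is the covering involution.
\end{proof}

\subsection{Satellites with odd winding number}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
Let $X$ be the branched double cover of the pattern solid torus. Since the winding number is odd, the preimage of the exterior of $J$ in $\Sigma_2(P(J))$ is its connected double cover $X'$. So $\Sigma_2(P(J))=X\cup X'$, and $X'$ is the exterior of the fixed set in $Y'=\Sigma_2(J)$.

Choose a Seifert surface for $J$ whose complement is a handlebody, for example by Seifert's algorithm. Its preimage in $Y'$ is a real Heegaard surface of even genus. The induced framing $\lambda'$ is the lift of the Seifert longitude. Hence $X(\lambda')=\Sigma_2(P(O))$. This is a rational homology sphere, so $H_1(X;\QQ)^{-\tau_*}=0$. Now apply Theorem~\ref{thm:excision}.
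\end{proof}

Lipshitz and Ozsv\'ath showed that Hendricks's spectral sequence is nontrivial for Whitehead doubles and $(2,1)$-cables of nontrivial alternating knots~\cite[Section 9.3]{LO}. We obtain a corresponding family with odd winding number.

\begin{corollary}
Let $m\ge3$ and $n$ be odd and coprime, and let $J_{m,n}$ be the $(m,n)$-cable of a knot $J$. Then $\HFRa(\Sigma_2(J_{m,n}))\cong\HFRa(\Sigma_2(J))$. If $J$ is nontrivial and $\Sigma_2(J)$ is an $L$-space, then
\[
\dim\HFRa(\Sigma_2(J_{m,n}))=\det(J)<\dim\HFa(\Sigma_2(J_{m,n})).
\]
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{thm:satellite} and Proposition~\ref{prop:seifert}. If $\Sigma_2(J)$ is an $L$-space, then $\dim\HFRa(\Sigma_2(J))=\det(J)$~\cite[Corollary 1.3]{Hen}. We have $\det(J_{m,n})=\det(J)$, since $m$ and $n$ are odd. Finally, $\Sigma_2(J_{m,n})$ is not an $L$-space, by a theorem of Gordon and Lidman~\cite[Theorem 1.3]{GL}.
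\end{proof}

\section{Further questions}\label{sec:open}

We end with some matters that the arguments above leave open.
\begin{enumerate}
\item We have not proved that $\CFDRa(\cH)$ is independent of the real bordered diagram $\cH$; only the invariance of the closed theory was used. In particular, the direct sum in Theorem~\ref{thm:algorithm} has the correct pairing with every $\CFAa(E)$, but we have not identified it with the module of a diagram for the thickened surface.
\item The algorithm of Section~\ref{sec:computing} has not been implemented.
\item Our proofs apply only to the hat version. Does Theorem~\ref{thm:surgery} hold for $\mathit{HFR}^-$?
\item When $H_1(Y;\QQ)^{-\tau_*}\neq0$, the complex~\eqref{eq:twisted} depends on the automorphism $f_*$ of $\HFRa(Y',w)$. Is $f_*$ the map induced by moving $w$ around its fixed circle, in the sense of~\cite{GM2}?
\end{enumerate}

\end{document}
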